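\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\heis}{\mathcal{H}}
\newcommand{\schw}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supnorm}[1]{\lVert #1\rVert_\infty}
\newcommand{\pabs}[1]{\lvert #1\rvert_p}

\title{A short proof of the rigidity of invariant norms on the $p$-adic Schr\"odinger representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ophir proved that the sup norm on the $\Cp$-valued Schr\"odinger representation, and every norm in its orbit under the symplectic group, is rigid: the only invariant norms that it dominates are its own multiples.
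We give a short elementary proof, valid in all dimensions at once.
By expanding one finite product and summing geometric progressions, we approximate the function $x$ on $\Z_p$ by combinations of smooth characters with almost integral coefficients.
Rigidity then follows from Euler's congruence.
We also recover the strong irreducibility of the completions and the surjectivity theorem of Fresnel and de Mathan.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\psi:(\Q_p,+)\to\Cp^\times$ be a non-trivial character with open kernel, and let $\schw(\Q_p)$ be the space of compactly supported, locally constant functions from $\Q_p$ to $\Cp$.
The Fourier transform attached to $\psi$ is an automorphism of $\schw(\Q_p)$, but it is unbounded for the sup norm.
Ophir and de Shalit \cite{OdS} showed that its graph is even dense in $C_0(\Q_p)\times C_0(\Q_p)$.

In \cite{Ophir}, Ophir explained this by means of the Heisenberg group, which acts on $\schw(\Q_p)$ through translations and multiplications by the characters $x\mapsto\psi(bx)$.
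The basic case of his main theorem is the following.

\begin{theorem*}
A Heisenberg-invariant norm on $\schw(\Q_p)$ which is bounded above by a multiple of the sup norm is itself a multiple of the sup norm.
\end{theorem*}

The full statement, Theorem \ref{thm_rigidity} below, concerns $\Q_p^d$ and all the transforms of the sup norm by intertwining operators.
The purpose of this paper is to give a simpler proof of it.

We know of two earlier approaches.
The proof in \cite{Ophir} reduces to $\Z_p$ and establishes two inequalities.
The lower bound on the norm comes from representations of $p$-groups in characteristic $p$.
The upper bound, which is the hard one, uses Mahler's theorem, the growth modulus of a norm and its critical values.
A character $\zeta^x$ is then expanded in a $q$-Mahler basis, for a suitable $q$ near $\zeta$, and the terms are estimated in three ranges.

As observed in \cite{Ophir}, the upper bound is also equivalent to a theorem of Fresnel and de Mathan \cite{FdM74,FdM78}, by which the Fourier transform presents $C(\Z_p)$ isometrically as a quotient of $C_0(\Q_p/\Z_p)$.
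For their method we rely on the recent account of Berger \cite[\S1]{Berger}, who extends it to Lubin--Tate torsion points.
It produces an identity $1=\sum_\xi c_\xi\,\xi^x$, where $\xi$ runs over the roots of unity of large $p$-power order and the $c_\xi$ are almost integral.
The $c_\xi$ are values of an auxiliary analytic function on the open unit disc.
The construction requires well distributed sets of roots of unity at every level, an existence theorem for functions with prescribed zeros and controlled growth, and an estimate for a trace operator.

Our starting point is that an approximate identity of this kind is enough, and that one can simply be written down.
If $\zeta$ is a root of unity of order $p^{m+n}$, then
\[\Bigl|\prod_{j=1}^{p^n}(1-\zeta^{x+j})\Bigr|_p\leq p^{-n/p^m}\qquad\text{for all }x\in\Z,\]
while the product, once expanded, is $1$ plus an integral combination of characters of order at least $p^m$.
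Its indefinite sum is therefore a small function, equal to $x$ plus an almost integral combination of characters.
It follows that multiplication by $x$ does not increase the norm of a function supported in $\Z_p$.
The same must then hold for multiplication by $\one_{p\Z_p}=\lim_k\,(1-x^{(p-1)p^k})$, and this quickly gives both inequalities.
The argument needs no Mahler bases, analytic functions, duality of Banach spaces or modular representations, and no induction on $d$.

Some of the ingredients have precedents.
The idea of expressing $1$ through characters of large order belongs to the method of Fresnel and de Mathan.
Indefinite summation is the transpose of the operation $h\mapsto (h-h(0))/X$ on power series, which is used in \cite[\S1.3]{Berger}.
Valuations of products like ours are computed, by the same kind of count, in \cite{OdS}, \cite[\S6.3]{Ophir} and \cite[\S1.3]{Berger}.
What we add is the use of the expanded product itself as the required relation, and the direct passage from the single function $x$ to rigidity.
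The whole proof is contained in Sections \ref{sec_proofs} and \ref{sec_approx}, and it uses no result of the papers just mentioned.

\subsection*{List of notation}
We fix a prime $p$ and an integer $d\geq1$.
All functions take values in $\Cp$.
\begin{itemize}
\item[] $v_p$, $\pabs{\cdot}$ - The valuation and the absolute value of $\Cp$, with $v_p(p)=1$ and $\pabs{p}=p^{-1}$.
\item[] $X$ - Either of the groups $\Z_p^d$ and $\Q_p^d$. A \emph{ball} is a subset of $X$ of the form $a+p^n\Z_p^d$, with $n\in\Z$.
\item[] $\one_B$ - The characteristic function of $B$.
\item[] $\schw(X)$ - The locally constant functions on $X$ with compact support. We abbreviate $\schw=\schw(\Q_p^d)$.
\item[] $C_0(X)$ - The continuous functions on $X$ vanishing at infinity, that is, the completion of $\schw(X)$ for the sup norm $\supnorm{\cdot}$.
\item[] $C(B)$ - The continuous functions on a ball $B$, embedded in $C_0(X)$ through extension by zero.
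\end{itemize}

\section{A reminder on the Schr\"odinger representation and its invariant norms}
This section fixes the definitions, which agree with those of \cite{Ophir}.

\subsection{The Heisenberg group and its action}
A character is \emph{smooth} if its kernel is open.
Fix a non-trivial smooth character $\psi$ of $\Q_p$.
Its values are roots of unity, and the smooth characters of $X$ are the functions $x\mapsto\psi(b\cdot x)$ with $b\in\Q_p^d$.

Equip $W=\Q_p^d\oplus\Q_p^d$ with the form $\omega((a,b),(a',b'))=a\cdot b'-b\cdot a'$.
The Heisenberg group $\heis$ is $W\times\Q_p$ with the law $[w,t][w',t']=[w+w',t+t'+\frac12\omega(w,w')]$.
Its Schr\"odinger representation on $\schw$ is
\[(\rho_\psi([(a,b),t])f)(x)=\psi\bigl(t+\tfrac12 a\cdot b+b\cdot x\bigr)f(x+a).\]
For $g\in\mathrm{Sp}_{2d}(\Q_p)$, the Stone--von Neumann theorem provides an invertible operator $T_g$ on $\schw$, unique up to a scalar, such that
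\begin{equation}\label{eq_intertwine}
\rho_\psi([w,t])\circ T_g=T_g\circ\rho_\psi([wg,t])\qquad\text{for all }[w,t]\in\heis.
\end{equation}

\subsection{Invariant norms}
Norms and seminorms are always ultrametric.
We say that $\norm{\cdot}$ is \emph{dominated} by $\norm{\cdot}'$ if $\norm{\cdot}\leq M\norm{\cdot}'$ for some $M>0$.
A seminorm on $\schw(X)$ or $C_0(X)$ is \emph{invariant} if it is preserved by the translations of $X$ and by multiplication by the smooth characters of $X$.
For $X=\Q_p^d$ this is the same as invariance under $\heis$.

The sup norm is invariant, and by \eqref{eq_intertwine} so is $\supnorm{T_g(\cdot)}$.
Rescale the latter so that $\one_{\Z_p^d}$ has norm $1$.
The result is denoted $\norm{\cdot}_\alpha$, where $\alpha=Pg$ is the class of $g$ in the Grassmannian $Gr=P\backslash\mathrm{Sp}_{2d}(\Q_p)$ and $P$ is the Siegel parabolic subgroup.
It depends only on $\alpha$, although we shall not need this fact.

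\section{The main results}
Our goal is the following theorem, which is \cite[Theorem 4.2]{Ophir}.

\begin{thm}[Rigidity]\label{thm_rigidity}
For every $\alpha\in Gr$, the $\heis$-invariant norms on $\schw$ dominated by $\norm{\cdot}_\alpha$ are exactly the norms $r\norm{\cdot}_\alpha$ with $r>0$.
\end{thm}

We treat the case of the sup norm together with its analog on $\Z_p^d$, which is \cite[Theorem 4.6]{Ophir}.

\begin{thm}\label{thm_sup}
Let $X$ be $\Z_p^d$ or $\Q_p^d$.
Every invariant seminorm on $\schw(X)$ dominated by the sup norm equals $r\supnorm{\cdot}$ for some $r\geq0$.
\end{thm}

Both theorems rest on an approximation of one function of one variable.

\begin{prop}\label{prop_approx}
Let $A>1$ and $\eps>0$.
There is a finite linear combination $u=\sum_\chi a_\chi\chi$ of smooth characters of $\Z_p$ such that $\pabs{a_\chi}\leq A$ for all $\chi$, and
\[\pabs{x-u(x)}\leq\eps\qquad\text{for all }x\in\Z_p.\]
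\end{prop}

\section{Proofs of the main results}\label{sec_proofs}
Here we deduce the two theorems from Proposition \ref{prop_approx}, whose proof occupies Section \ref{sec_approx}.

\subsection{Restriction to a ball}
\begin{lem}\label{lem_restriction}
Let $\norm{\cdot}$ be an invariant seminorm on $\schw(X)$ with $\norm{\cdot}\leq M\supnorm{\cdot}$.
Then $\norm{\one_Bf}\leq\norm{f}$ for every ball $B$ and every $f\in\schw(X)$.
\end{lem}

\begin{proof}
The seminorm extends by continuity to an invariant seminorm on $C_0(X)$ with the same bound.
Fix $a\in B$ and write $B_n=a+p^n\Z_p^d$.
Take any $n$ with $B_n\subset X$, and consider the coordinates
\[t_i:B_n\to\Z_p,\qquad t_i(x)=p^{-n}(x_i-a_i)\qquad(1\leq i\leq d).\]
If $\chi(y)=\psi(by)$ is a smooth character of $\Z_p$, then $\chi(t_i(x))=\psi(-bp^{-n}a_i)\,\psi(bp^{-n}x_i)$ is a root of unity times a smooth character of $X$.
Hence multiplication by $\chi\circ t_i$ preserves $\norm{\cdot}$ on $C(B_n)$.
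For $h\in C(B_n)$ and $u$ as in Proposition \ref{prop_approx}, this gives
\[\norm{t_ih}\leq\max\bigl(\norm{(u\circ t_i)h},\ \norm{(t_i-u\circ t_i)h}\bigr)\leq\max\bigl(A\norm{h},\ M\eps\supnorm{h}\bigr).\]
Letting $A\to1$ and $\eps\to0$ we get $\norm{t_ih}\leq\norm{h}$.
Consequently $\norm{eh}\leq\norm{h}$ for every $e\in\Z[t_1,\dots,t_d]$.

By Euler's congruence, $y^{(p-1)p^k}$ is $1$ modulo $p^{k+1}$ for $y\in\Z_p^\times$, and it is $0$ modulo $p^{k+1}$ for $y\in p\Z_p$.
So the polynomials $e_k=\prod_{i=1}^d\bigl(1-t_i^{(p-1)p^k}\bigr)$ converge to $\one_{B_{n+1}}$ uniformly on $B_n$.
In the limit,
\begin{equation}\label{eq_step}
\norm{\one_{B_{n+1}}h}\leq\norm{h}\qquad\text{for all }h\in C(B_n).
\end{equation}
Now start from a ball $B_n\subset X$ that contains both $B$ and the support of $f$, and apply \eqref{eq_step} along the chain $B_n\supset B_{n+1}\supset\dots\supset B$.
\end{proof}

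\subsection{Proof of Theorem \ref{thm_sup}}
\begin{proof}
Let $B'\subset B$ be balls.
Lemma \ref{lem_restriction} gives $\norm{\one_{B'}}\leq\norm{\one_B}$.
The reverse inequality holds because $\one_B$ is a finite sum of translates of $\one_{B'}$.
As any two balls lie in a third, $\norm{\one_B}$ has the same value $r$ for all balls $B$.

Write $f\in\schw(X)$ as a finite sum $\sum_jc_j\one_{D_j}$, with pairwise disjoint balls $D_j$.
By Lemma \ref{lem_restriction} and the ultrametric inequality,
\[r\max_j\pabs{c_j}=\max_j\norm{\one_{D_j}f}\leq\norm{f}\leq r\max_j\pabs{c_j}.\]
Thus $\norm{f}=r\supnorm{f}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_rigidity}}
\begin{proof}
Let $\alpha=Pg$, and let $\norm{\cdot}$ be an invariant norm dominated by $\norm{\cdot}_\alpha$.
The norm $\norm{T_g^{-1}(\cdot)}$ is dominated by the sup norm, and it is invariant by \eqref{eq_intertwine}.
By Theorem \ref{thm_sup} it equals $r\supnorm{\cdot}$, and $r>0$ since it is a norm.
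Hence $\norm{\cdot}=r\supnorm{T_g(\cdot)}$, which is a positive multiple of $\norm{\cdot}_\alpha$.
The converse is clear.
\end{proof}

\section{Proof of Proposition \ref{prop_approx}}\label{sec_approx}
We use the standard formula
\begin{equation}\label{eq_cyclotomic}
v_p(1-\xi)=\frac{1}{p^{s-1}(p-1)}\qquad\text{for a root of unity $\xi$ of order $p^s$, $s\geq1$}.
\end{equation}

\subsection{The $p$-adic valuation of a finite product}
\begin{lem}\label{lem_product}
Let $m,n\geq1$, let $\zeta\in\Cp$ be a root of unity of order $p^{m+n}$, and put
\[Q(T)=\prod_{j=1}^{p^n}(1-\zeta^jT).\]
Then $v_p(Q(\zeta^y))\geq n/p^m$ for every $y\in\Z$.
\end{lem}

\begin{proof}
The integers $y+j$, for $1\leq j\leq p^n$, represent every class modulo $p^n$ once.
So for each $i\in\{0,\dots,n-1\}$, exactly $p^{n-i-1}(p-1)$ of them have valuation $i$.
For these, $\zeta^{y+j}$ has order $p^{m+n-i}$.
By \eqref{eq_cyclotomic}, the corresponding factors $1-\zeta^{y+j}$ have total valuation
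\[\frac{p^{n-i-1}(p-1)}{p^{m+n-i-1}(p-1)}=\frac{1}{p^m}.\]
There are $n$ values of $i$, and the one remaining factor is integral.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop_approx}}
\begin{proof}
By \eqref{eq_cyclotomic}, we can choose $m\geq1$ such that $\pabs{1-\xi}\geq A^{-1}$ whenever $\xi$ has order $p^s$ with $s\geq m$.
Then choose $n\geq1$ with $p^{-n/p^m}\leq\eps$.
Take $\zeta$ and $Q$ as in Lemma \ref{lem_product}, and expand
\[Q(T)=1+\sum_{k=1}^{p^n}c_kT^k,\qquad\pabs{c_k}\leq1.\]
For $1\leq k\leq p^n$ the order of $\zeta^k$ is at least $p^m$.
Therefore
\[u(x)=\sum_{k=1}^{p^n}\frac{c_k}{1-\zeta^k}\,(\zeta^{kx}-1)\]
is a combination of smooth characters of $\Z_p$ with coefficients of absolute value at most $A$.
For a positive integer $x$, summing geometric progressions gives
\[\sum_{y=0}^{x-1}Q(\zeta^y)=x+\sum_{k=1}^{p^n}c_k\,\frac{1-\zeta^{kx}}{1-\zeta^k}=x-u(x).\]
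By Lemma \ref{lem_product}, each term on the left has absolute value at most $\eps$.
So $\pabs{x-u(x)}\leq\eps$ for all positive integers $x$, and by density for all $x\in\Z_p$.
\end{proof}

Theorems \ref{thm_rigidity} and \ref{thm_sup} are now proved.

\section{Further discussion: the completions and the Fourier transform}
Two consequences of rigidity drawn in \cite{Ophir} can be obtained directly from Theorem \ref{thm_sup}.
The argument is a condensed form of the successive approximation in \cite[\S3.3]{Ophir}.
Let $G$ be the group of operators on $C_0(X)$ generated by translations and multiplications by smooth characters.

\begin{cor}\label{cor_cyclic}
Let $f,h\in C_0(X)$ satisfy $\supnorm{f}=1$ and $\supnorm{h}<R$.
Then $h=\sum_{\gamma\in G}\lambda_\gamma\,\gamma(f)$ for a family $(\lambda_\gamma)$ in $\Cp$ which tends to zero and satisfies $\pabs{\lambda_\gamma}<R$ for all $\gamma$.
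\end{cor}

\begin{proof}
For $\phi\in C_0(X)$ put
\[\norm{\phi}=\inf_{\lambda}\ \max\Bigl(\max_\gamma\pabs{\lambda_\gamma},\ \ p\,\Bigl\lVert\phi-\sum_\gamma\lambda_\gamma\,\gamma(f)\Bigr\rVert_\infty\Bigr),\]
where $\lambda$ runs over the finitely supported families.
This is an invariant seminorm with $\norm{\cdot}\leq p\supnorm{\cdot}$ and $\norm{f}\leq1$.
By Theorem \ref{thm_sup} and continuity it equals $r\supnorm{\cdot}$, and evaluating at $f$ shows that $r\leq1$.
Hence $\norm{h}<R$.
This means that $h$ is a finite combination of the $\gamma(f)$, with coefficients of absolute value less than $R$, plus a remainder of sup norm less than $R/p$.
Repeat with the remainder and $R/p$ in place of $h$ and $R$, and so on, and add up the resulting combinations.
\end{proof}

For $X=\Q_p^d$, the corollary shows that $C_0(\Q_p^d)$ is \emph{strongly irreducible} in the sense of \cite{Ophir}: every vector is a convergent linear combination of the $\heis$-translates of any given non-zero vector.
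By \eqref{eq_intertwine}, the operators $T_g$ carry this property to the completion of $\schw$ in each norm $\norm{\cdot}_\alpha$.

For $X=\Z_p$ and $f=\one_{\Z_p}$, each $\gamma(f)$ is a root of unity times a smooth character.
So every $h\in C(\Z_p)$ is a sum $\sum_\chi b_\chi\chi$ over the smooth characters, with $b_\chi\to0$ and with $\max_\chi\pabs{b_\chi}$ as close to $\supnorm{h}$ as we wish.
In other words, the Fourier transform $\mathcal{F}:C_0(\Q_p/\Z_p)\to C(\Z_p)$ is surjective and induces an isometry on the quotient by its kernel.
This is the theorem of Fresnel and de Mathan.

\end{document}
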